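\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\bar\nabla}

\begin{document}

\title{Einstein--Maxwell--$AdS$ spinning solitons:\\ all allowed charges, and ergoregions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Einstein--Maxwell theory has horizonless spinning solitons asymptotic to global $AdS_4$. They have been constructed numerically for low multipoles, and rigorously for small boundary data. We determine exactly which masses $M$ and angular momenta $J$ such solitons carry: a pair $(M,J)\neq(0,0)$ occurs if and only if $|J|<ML$, where $L$ is the $AdS$ radius. There is thus no maximal mass or spin, and the positive energy bound is sharp among solitons. Solitons that spin locally but not globally exist for every positive mass. We also construct solitons far from $AdS$, by bending an electromagnetic wave of arbitrary amplitude around the equator. This yields solitons with a toroidal ergoregion for all $M>|J|/L+M_0$, with $M_0$ a constant. All results are proved for the fully non-linear equations.
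\end{abstract}

\section{Introduction}

Global Anti-de-Sitter ($AdS$) spacetime supports smooth electrostatic multipoles of finite energy. Herdeiro and Radu computed their backreaction perturbatively~\cite{HR1}, and Costa \textit{et al.} obtained the non-linear dipole numerically~\cite{Costa}. Electric and magnetic multipoles were combined in~\cite{HR2}. The resulting fields can have non-zero total angular momentum (Type~I), or $J=0$ with a non-zero density $T^t{}_\varphi$ (Type~II). One Type~I family, a magnetic dipole plus an electric quadrupole, was followed into the non-linear regime perturbatively and numerically. For Type~II, preliminary numerical evidence was reported.

Existence proofs came from Chru\'sciel and Delay~\cite{CD} in the static case, and from Chru\'sciel, Delay and Klinger~\cite{CDK} in the stationary case. They apply the implicit function theorem to boundary data close to zero. The solitons so obtained near $AdS$ have small charges and an everywhere timelike Killing vector. Exact spinning solitons were found recently~\cite{AN}, but their conformal infinity is not that of global $AdS$. Ergoregions have been produced by giving the boundary metric a differential rotation~\cite{MS}.

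Here we keep the round boundary $\mathbb{R}\times S^2$ and ask which charges a soliton can carry, and whether it can develop an ergoregion. Solitons are defined precisely in Section~\ref{model}.

\begin{theorem}\label{T1}
(a) Let $n\ge2$ and $|J|<ML\cos\frac{\pi}{n+1}$. For every sufficiently large $\ell$ there is a soliton of mass $M$ and angular momentum $J$, with $\partial_t$ everywhere timelike, whose boundary data are a superposition of the multipoles $\ell,\dots,\ell+n-1$, alternately electric and magnetic.

(b) A pair $(M,J)\ne(0,0)$ is carried by a soliton if and only if $|J|<ML$.

(c) Type~II solitons exist for every $M>0$.
\end{theorem}

\begin{theorem}\label{T2}
There is a constant $M_0$ such that every pair with $M>|J|/L+M_0$ is carried by a soliton whose ergoregion, in each time slice, is a solid torus.
\end{theorem}

The ``only if'' in Theorem~\ref{T1}(b) is the known positive energy theorem~\cite{Mae,CMT,HZ}. To our knowledge the existence statements are new.

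Two observations drive the proofs. First, a high multipole stores its energy far out, so it can have any given energy while its backreaction is arbitrarily small. Second, a strong null wave is a boost of a weak one, and boosts along the equator are approximate symmetries near the boundary. The analysis uses the DeTurck gauge~\cite{HKW} and the barrier method of Graham and Lee~\cite{GL}. The wave belongs to the Siklos class~\cite{Sik,Pod}.

\section{The model: solitons and their charges}\label{model}

We set $L=4\pi G=1$. With $F=dA$, the field equations are
\begin{equation}\label{EM}
R_{\mu\nu}+3g_{\mu\nu}=2T_{\mu\nu},\qquad \nabla^\mu F_{\mu\nu}=0,\qquad
T_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14g_{\mu\nu}F^2 .
\end{equation}
We write $g=\bar g+h$ on $\mathbb{R}\times\mathbb{R}^3$, where
\[
\bar g=-\nu^2dt^2+\nu^{-2}dr^2+r^2(d\theta^2+\sin^2\theta\, d\varphi^2),\qquad \nu=\sqrt{1+r^2}.
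\]
Let $\rho=r\sin\theta$, $e^0=\nu\,dt$ and $e^3=\rho\,d\varphi$.

Tensors are measured with the hyperbolic metric $g_+=\bar g+2e^0\otimes e^0$. The norm $\|u\|_{k,\gamma}$ is the supremum of $\nu^\gamma$ times the $C^{k,1/2}$ norm of $u$ on unit balls, and $C^k_\gamma$ is the corresponding space. The connection $\bn$ of $\bar g$ and that of $g_+$ give equivalent norms, because $d\log\nu$ is bounded with all its derivatives. Throughout,
\[
\delta=7/4 .
\]
Since $2\delta>3$, $C^0_\delta$ embeds in $L^2$ for the measure $d\mu=r^2dr\,d\Omega$.

A tensor is \emph{invariant} if it is preserved by $\partial_t$ and $\partial_\varphi$. A pair $U=(h,A)$ is \emph{circular} if it is invariant, with $h$ even and $A$ odd under $(t,\varphi)\to(-t,-\varphi)$. Then $A=A_tdt+A_\varphi d\varphi$, as in~\cite{HR2}, and $A$ is automatically divergence free.

A \emph{soliton} is a smooth circular solution of~\eqref{EM} with spacelike slices $t=\mathrm{const}$, $h\in C^3_\delta$ and $F\in C^1_\delta$. Its slices are complete and it has no closed causal curves. It has no horizon, since observers of zero angular momentum can travel between any point and infinity. Its \emph{ergoregion} is the set $g_{tt}\ge0$.

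Split $G^\mu{}_\nu-3\delta^\mu_\nu$ into a part linear in $h$ and a remainder $Q^\mu{}_\nu(h)$, which is at least quadratic in $h,\bn h,\bn^2h$. The components ${}^t{}_t$ and ${}^t{}_\varphi$ of the linear part are divergences. Their fluxes define the Abbott--Deser charges~\cite{AD}, which are the Hamiltonian charges when the decay rate exceeds $3/2$~\cite{CN,CMT}. Hence
\begin{equation}\label{charges}
M=-\int\big(T^t{}_t-\tfrac12Q^t{}_t\big)\,d\mu,\qquad
J=\int\big(T^t{}_\varphi-\tfrac12Q^t{}_\varphi\big)\,d\mu .
\end{equation}

We use two known facts about complete three-dimensional initial data with this fall-off, integrable sources and the dominant energy condition. First, $M\ge|J|$, and equality forces the Hamiltonian of some imaginary Killing spinor to vanish~\cite[Theorem~3.1 and its proof]{CMT}. Second, if such a Hamiltonian vanishes, the data embed in $AdS$~\cite[Theorem~1.2]{HZ}. Every soliton therefore satisfies
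\begin{equation}\label{BPS}
|J|<M\qquad\text{or}\qquad M=J=0 .
\end{equation}

\section{Test fields: chains of high multipoles}

\subsection{Energy and angular momentum}

Let $Y_j(\theta)$ be the orthonormal zonal harmonics on $S^2$. For $j\ge1$, let $R_j(r)$ be the regular solution of $\nu^2(r^2R_j')'=j(j+1)R_j$ with $R_j(\infty)=1$. By~\cite{HR1,HR2},
\[
\kappa_j\equiv\lim_{r\to\infty}r^2R_j'=\frac{2\,\Gamma(\frac{j+1}2)\Gamma(\frac{j+3}2)}{\Gamma(\frac j2+1)\Gamma(\frac j2)} .
\]
It follows that $\kappa_j\kappa_{j+1}=j(j+2)$ and $\kappa_j/j\to1$. We normalise the electric and magnetic multipoles as
\[
A^E_j=\sqrt{\frac2{\kappa_j}}\,R_jY_j\,dt,\qquad
A^M_j=\sqrt{\frac2{\kappa_j}}\,\frac{r^2R_j'\,\sin\theta\,Y_j'}{j(j+1)}\,d\varphi .
\]
For a test field, Maxwell's equations turn $E_0=-\int T^t{}_t\,d\mu$ and $J_0=\int T^t{}_\varphi\,d\mu$ into integrals at infinity:
\[
E_0=\frac12\oint\Big(r^2A_t\partial_rA_t+\frac{\nu^2A_\varphi\partial_rA_\varphi}{\sin^2\theta}\Big)d\Omega,\qquad
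J_0=-\oint r^2A_\varphi\partial_rA_t\,d\Omega .
\]
With $b_j=(j+1)/\sqrt{(2j+1)(2j+3)}$, the Legendre recurrences read
\[
\cos\theta\,Y_j=b_jY_{j+1}+b_{j-1}Y_{j-1},\qquad
\sin\theta\,Y_j'=jb_jY_{j+1}-(j+1)b_{j-1}Y_{j-1}.
\]
For $A=\sum_j(c^E_jA^E_j+c^M_jA^M_j)$ we obtain $E_0=\sum_j[(c^E_j)^2+(c^M_j)^2]$ and
\begin{equation}\label{rule}
J_0=2\sum_j\beta_j\big(c^E_jc^M_{j+1}-c^M_jc^E_{j+1}\big),\qquad
\beta_j=\sqrt{\frac{j(j+2)}{(2j+1)(2j+3)}} .
\end{equation}
This is the next-neighbour rule of~\cite{HR2}, written for modes of unit energy. What matters here is that $\beta_j\to1/2$.

For $c\in\mathbb{R}^n$, define the chain
\begin{equation}\label{chain}
A^{\ell,c}=c_1A^E_\ell+c_2A^M_{\ell+1}-c_3A^E_{\ell+2}-c_4A^M_{\ell+3}+\dots ,
\end{equation}
with $n$ terms and signs repeating with period four. By~\eqref{rule},
\begin{equation}\label{limit}
E_0=|c|^2,\qquad J_0\longrightarrow \mathcal{J}(c)\equiv\sum_{i=1}^{n-1}c_ic_{i+1}\quad(\ell\to\infty).
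\end{equation}
The quadratic form $\mathcal J$ has eigenvalues $\cos\frac{i\pi}{n+1}$, $i=1,\dots,n$.

\subsection{High multipoles are weak}

Put $\tau=r/(1+\nu)$, so that $\tau'=\tau/(r\nu)$ and $\tau\le e^{-1/\nu}$. Then
\[
\nu^2\big(r^2(\tau^j)'\big)'=j(j+\nu^{-1})\tau^j,\qquad
r^2\big(\nu^2(\tau^j)'\big)'=j(j-\nu^{-1})\tau^j .
\]
The functions $R_j$ and $r^2R_j'/\kappa_j$ solve the first and the second equation, respectively, with the coefficient on the right replaced by $j(j+1)$. Like $\tau^j$, they vanish at $r=0$ and tend to $1$ at infinity. By the maximum principle both lie between $0$ and $\tau^j$.

We also have $|Y_j|\le Cj^{1/2}$ and, by Bernstein's inequality, $|Y_j'|\le Cj^{3/2}$. Thus $|A^E_j|+|A^M_j|\le C\nu^{-1}e^{-(j-1)/\nu}$. These fields solve the elliptic equation $\bar\Box A+3A=0$, so interior Schauder estimates give
\begin{equation}\label{weak}
\|A^E_j\|_{3,\gamma}+\|A^M_j\|_{3,\gamma}\le C_\gamma\, j^{\gamma-1},\qquad 0\le\gamma<1 .
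\end{equation}

\subsection{Locally spinning fields}

For Type~II we use $\tilde A^{\ell,c}=c\,(A^E_\ell+A^M_{\ell+2})/\sqrt2$, with $c>0$. It has $E_0=c^2$. Integration by parts gives
\[
\int\cos\theta\;T^t{}_\varphi\,d\mu=-\oint r^2\cos\theta\,A_\varphi\partial_rA_t\,d\Omega-\int\nu^{-2}\sin\theta\,A_\varphi\partial_\theta A_t\,dr\,d\Omega .
\]
The first term equals $c^2\sqrt{\kappa_\ell\kappa_{\ell+2}}\,b_\ell b_{\ell+1}/(\ell+2)$. By the Cauchy--Schwarz inequality on $S^2$, the second is bounded by $Cc^2\int\nu^{-2}\tau^{2\ell}dr=O(1/\ell)$. Hence
\begin{equation}\label{local}
\int\cos\theta\;T^t{}_\varphi\,d\mu\longrightarrow c^2/4 .
\end{equation}

\section{Backreacting solutions: solitons of prescribed mass and spin}

\subsection{The linear problem}

Let $\xi^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})$ be the DeTurck vector, and set
\[
\cE(U)=\Big(2\big[R_{\mu\nu}+3g_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}-2T_{\mu\nu}\big],\ -\nabla^\mu F_{\mu\nu}-\bn_\nu\bn^\mu A_\mu\Big).
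\]
The last term vanishes on circular pairs and is included to make the system elliptic. The map $\cE$ preserves circularity, and its linearisation at $U=0$ is
\[
P(h,A)=\big(-\bar\Box h-2h+2\bar g\,{\rm tr}\,h,\ -\bar\Box A-3A\big).
\]
We also need $P_0=-\bar\Box+3$, acting on invariant vector fields.

\begin{lemma}\label{lin}
$P$ on circular pairs, and $P_0$, are isomorphisms $C^{k+2}_\delta\to C^k_\delta$.
\end{lemma}

\begin{proof}
On stationary tensors, multiplying frame components by $i$ for each index $0$ turns $\bn$ into the connection of $g_+$. The operators act separately on the parts even and odd under $t\to-t$. We may therefore replace $\bar g$ by $g_+$ and work with real tensors.

For $A=a_0e^0+a_3e^3$ one has
\[
|\nabla A|^2=|da_0|^2+|da_3|^2+(1-\nu^{-2})a_0^2+(1+\rho^{-2})a_3^2\ \ge\ \big|d|A|\big|^2+(1-\nu^{-2})|A|^2 .
\]
For $h$ and for vectors we use Kato's inequality $|\nabla u|\ge|d|u||$, and note that the trace term in $P$ has a favourable sign. Let $u$ be any of the three fields and $\mathcal P$ its operator. Where $u\ne0$, we get
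\[
-\Box|u|-(2+\nu^{-2})|u|\le|\mathcal Pu| .
\]
A direct computation gives
\[
(-\Box-2-\nu^{-2})\,\nu^{-\gamma}=\big[(\gamma-1)(2-\gamma)+(\gamma^2-1)\nu^{-2}\big]\nu^{-\gamma}.
\]
So, for $1<\gamma<2$, at a positive interior maximum of $\nu^\gamma|u|$,
\begin{equation}\label{max}
(\gamma-1)(2-\gamma)\,|u|\le|\mathcal Pu| .
\end{equation}
Taking $1<\gamma<\delta$ proves injectivity on $C^2_\delta$.

On a ball $r\le r_0$, the Dirichlet problem within the symmetry class is self-adjoint and, by~\eqref{max}, injective. It is therefore solvable, and~\eqref{max} with $\gamma=\delta$ bounds $\nu^\delta|u|$ independently of $r_0$. Letting $r_0\to\infty$ and using interior Schauder estimates proves surjectivity.
\end{proof}

\subsection{From approximate to exact solutions}

We shall allow approximate solutions that become small only after a position dependent boost. Let $\psi(r,\theta)$ be smooth and supported in $\rho\ge1$, with $0\le\psi\le s$ and $\|d\psi\|_{3,0}\le1$. Let $B$ be the boost
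\[
B(e^0\mp e^3)=e^{\pm\psi}(e^0\mp e^3),
\]
acting trivially on the meridional $(r,\theta)$ directions and extended to all tensors. It preserves $\bar g$, contractions and circularity. The choice $\psi=0$ is allowed.

On invariant tensors $\bn=\mathcal D+\omega$. Here $\mathcal D$ is the meridional covariant derivative, for which $e_0$ and $e_3$ are parallel, and $\omega$ is algebraic:
\begin{align}
\omega_X&=e^0(X)\,\nabla\log\nu\wedge e_0+e^3(X)\,\nabla\log\rho\wedge e_3\label{omega}\\
&=\nabla\log\nu\wedge X^\parallel+e^3(X)\,\nabla\log(\rho/\nu)\wedge e_3 .\nonumber
\end{align}
The vector $X^\parallel$ is the projection of $X$ on the $(e_0,e_3)$ plane, and a bivector acts by $(v\wedge v')Y=\bar g(v,Y)v'-\bar g(v',Y)v$. The first term in the second line is boost invariant. Let $B$ act on the derivative index as well. Then, on invariant tensors,
\begin{equation}\label{conj}
B^{-1}\bn B=\bn+\Sigma,\qquad
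\|\Sigma\|_{3,0}\le C_s\Big(\|d\psi\|_{3,0}+\|d\log(\rho/\nu)\|_{3,0}^{\psi}\Big).
\end{equation}
The operator $\Sigma$ is algebraic, and the last norm is taken near the support of $\psi$.

\begin{proposition}\label{P1}
There are constants $\epsilon,C_0>0$, independent of $\psi$, with the following property. Let $U_1=(h_1,A_1)$ be smooth and circular, with $h_1\in C^3_\delta$ and $dA_1\in C^1_\delta$. Suppose that
\[
\|\Sigma\|_{3,0}+\|B^{-1}U_1\|_{3,0}\le\epsilon,\qquad
\eta\equiv\|B^{-1}\cE(U_1)\|_{1,\delta}\le\epsilon/C_0 .
\]
Then there is a unique circular $w$ with $\|w\|_{3,\delta}\le\epsilon$ and $\cE(U_1+Bw)=0$. It satisfies $\|w\|_{3,\delta}\le C_0\eta$, and $U_1+Bw$ is a smooth Lorentzian solution of~\eqref{EM}.
\end{proposition}

Note that $U_1$ need not be small in any weighted norm.

\begin{proof}
The curvature of $\bar g$ is algebraic in $\bar g$. So $\cE(U)$ is a fixed expression $\Phi(U,\bn U,\bn^2U)$, formed with $\bar g$, $g^{-1}$ and contractions. Since derivatives of invariant tensors are invariant, \eqref{conj} shows that $B^{-1}\cE(Bv)$ is the same expression in $v$, with $\bn$ replaced by $\bn+\Sigma$.

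Take $v=B^{-1}U_1+w$ with $\|w\|_{3,\delta}\le\epsilon$. The derivative of this expression with respect to $w$ differs from $P$ by a second order operator whose coefficients are $O(\epsilon)$ in $C^1_0$. Its norm as a map $C^3_\delta\to C^1_\delta$ is then $O(\epsilon)$. With $C_0=2\|P^{-1}\|$ and $\epsilon$ small, the map
\[
w\longmapsto w-P^{-1}B^{-1}\cE(U_1+Bw)
\]
sends the ball of radius $\epsilon$ to itself and contracts by a factor $1/2$. This gives $w$ and its bound.

The equation for $v$ is quasilinear, with principal part close to that of $P$. It is therefore elliptic, and $v$ is smooth. The metric $B^{-1}g$ is close to $\bar g$, so $g$ is Lorentzian.

It remains to show that $\xi=0$. Maxwell's equations hold, so $T_{\mu\nu}$ is conserved. The Bianchi identity then gives $-\Box_g\xi^\mu-R^\mu{}_\nu\xi^\nu=0$, where $\xi\in C^2_\delta$. After conjugation by $B$, this operator differs from $P_0$ by $O(\epsilon)$ as a map $C^2_\delta\to C^0_\delta$. By Lemma~\ref{lin} it is injective for small $\epsilon$.
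\end{proof}

\subsection{A strong wave around the equator}

Introduce meridional coordinates $(z,x)$, with $z>0$ and $q^2\equiv z^2+x^2\le1$, through
\[
\nu=\frac{1+q^2}{2z},\qquad \rho=\frac{1-q^2}{2z},\qquad r\cos\theta=\frac xz .
\]
The boundary is $z=0$, its equator is $q=0$, and the axis is $q=1$. With $t'=t/2$ and $y=\varphi/2$,
\[
\bar g=z^{-2}\big[dz^2+dx^2-(1+q^2)^2dt'^2+(1-q^2)^2dy^2\big].
\]
We compare this with the Poincar\'e metric $\hat g$, obtained by dropping the factors $(1\pm q^2)^2$. Tensors of the two geometries are identified through their frame components. By~\eqref{omega}, the two connections differ by terms proportional to $d\log(1\pm q^2)$. For $q\le1/2$ this gives
\begin{equation}\label{compare}
\bn-\hat\nabla=O(zq),\qquad d\log(\rho/\nu)=O(zq),
\end{equation}
together with all derivatives.

Let $k=e^0-e^3$, which for $\hat g$ is $(dt'-dy)/z$. The Siklos ansatz $g=\hat g+H\,k\otimes k$, $A=zf\,k$, with $H$ and $f$ functions of $(z,x)$, reduces~\eqref{EM} to
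\[
f_{zz}+f_{xx}=0,\qquad H_{zz}+H_{xx}-\frac2zH_z=-4z^2(f_z^2+f_x^2).
\]
Its DeTurck vector relative to $\hat g$ vanishes, because $k/z$ is a null Killing form along which $z^2H$ is constant. For $a,\lambda>0$ take
\begin{equation}\label{wave}
f=a\lambda\,{\rm Re}\,\frac1{(x+i(z+\lambda))^2},\qquad
H=\frac{a^2\lambda z^3}{D^2},\qquad D=x^2+(z+\lambda)^2 .
\end{equation}
Then $f$ is harmonic, and both sides of the second equation equal $-16a^2\lambda^2z^2/D^3$. Fix a smooth cut-off $\chi(q)\in[0,1]$, equal to $1$ for $q\le1/4$ and to $0$ for $q\ge1/2$.

\begin{proposition}\label{P2}
Fix any $a>0$. For all sufficiently small $\lambda$ there is a soliton with
\begin{equation}\label{ring}
\|h-\chi H\,k\otimes k\|_{3,\delta}+\|A-\chi zf\,k\|_{3,\delta}\le C_a\lambda^{1/4}.
\end{equation}
If $a^2>256/27$, its ergoregion is a solid torus.
\end{proposition}

\begin{proof}
Let $U_1=(\chi H\,k\otimes k,\ \chi zf\,k)$. For fixed $\lambda$, we have $h_1=O(z^3)$ and $dA_1=O(z^2)$, with derivatives.

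\emph{The error.} The pair $U_1$ and each of its derivatives are bounded by $C_am$, where $m=\lambda z/D\le1/4$. The inverse metric $\bar g^{-1}-\chi H\,k^\sharp\otimes k^\sharp$ is bounded as well.

For $q\le1/4$ we have $\Phi(U_1,\hat\nabla U_1,\hat\nabla^2U_1)=0$, so~\eqref{compare} gives $\cE(U_1)=O(zqm)$. For $1/4\le q\le1/2$, the cut-off adds terms $O(zm+m^2)$, which are again $O(zqm)$. The same bounds hold for derivatives. Now $1/2\le\nu z\le1$ and $z,q,\lambda\le D^{1/2}$, so
\[
\nu^\delta zqm\le\lambda D^{(1-\delta)/2}\le\lambda^{2-\delta}.
\]
Hence $\|\cE(U_1)\|_{1,\delta}\le C_a\lambda^{1/4}$.

\emph{The boost.} Take $\psi=s\,\zeta(\log q/\log\lambda)$, where $\zeta$ increases smoothly from $0$ on $(-\infty,1/4]$ to $1$ on $[1/2,\infty)$. Thus $\psi=s$ for $q\le\lambda^{1/2}$ and $\psi=0$ for $q\ge\lambda^{1/4}$. Since $z\le q$, we have $\|d\psi\|_{3,0}\le C_s/|\log\lambda|$. By~\eqref{conj} and~\eqref{compare}, $\|\Sigma\|_{3,0}\to0$ as $\lambda\to0$ with $s$ fixed.

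Moreover,
\[
B^{-1}U_1=(e^{-2\psi}\chi H\,k\otimes k,\ e^{-\psi}\chi zf\,k),
\]
and $m\le\lambda^{1/2}$ wherever $\psi\ne s$. Once $\|d\psi\|_{3,0}\le1$, it follows that
\[
\|B^{-1}U_1\|_{3,0}\le C_a(e^{-s}+\lambda^{1/2}).
\]
Choose first $s$ large, depending only on $a$, and then $\lambda$ small. Proposition~\ref{P1} applies and gives a solution $U$ obeying~\eqref{ring}. For later use, note that we can arrange
\begin{equation}\label{margin}
\|\Sigma\|_{3,0}+\|B^{-1}U\|_{3,0}\le\epsilon/2 .
\end{equation}

\emph{The geometry.} By~\eqref{ring}, in the $C^1_0$ norm,
\[
\nu^2g^{tt}=-1-\chi H+O(\lambda^{1/4}),\qquad
\nu^{-2}g_{tt}=-1+\chi H+O(\lambda^{1/4}).
\]
The first relation shows that the slices are spacelike, so $U$ is a soliton.

The rescaling $(Z,X)=(z,x)/\lambda$ is an isometry of the meridional metric. It turns $H$ into the fixed function $a^2Z^3/(X^2+(Z+1)^2)^2$. This function has compact positive superlevel sets in $Z>0$. Its only critical point is $(Z,X)=(3,0)$, where it equals $27a^2/256$.

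For $a^2>256/27$, the value $1$ is therefore regular, and
\[
\{H\ge1\}=\{X^2\le aZ^{3/2}-(Z+1)^2\}
\]
is a closed disc. For small $\lambda$ we have $\chi=1$ on $\{H\ge1/2\}$. A $C^1$-small change of $H$ only deforms the disc, so the set $g_{tt}\ge0$ is a disc in the meridional plane, away from the axis. Rotating it gives a solid torus.
\end{proof}

\subsection{Prescribing the charges}

Let $U_*=(h_*,A_*)$ be either $AdS$, with $B=1$, or one fixed soliton from Proposition~\ref{P2} satisfying~\eqref{margin}. Denote its charges by $(M_*,J_*)$.

\begin{lemma}\label{add}
Let $c$ range over a bounded set. For large $\ell$ there are solitons $U^{\ell,c}$ with
\[
\|U^{\ell,c}-U_*-(0,A^{\ell,c})\|_{3,\delta}\le C\ell^{-1/4}.
\]
Their charges are continuous in $c$ and converge, uniformly in $c$, to
\[
\big(M_*+|c|^2,\ J_*+\mathcal J(c)\big).
\]
The same holds for $\tilde A^{\ell,c}$, with limit $(M_*+c^2,J_*)$.
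\end{lemma}

\begin{proof}
Write $A^\ell$ for the test field, $F^\ell=dA^\ell$, and $U_1=U_*+(0,A^\ell)$. We know that $\cE(U_*)=0$ and that $F^\ell$ solves Maxwell's equations on $\bar g$. So $\cE(U_1)$ consists of terms quadratic in $F^\ell$, and of terms containing $F^\ell$ together with a factor $F_*$ or $h_*$, possibly differentiated. By~\eqref{weak},
\[
\|\cE(U_1)\|_{1,\delta}\le C\big(\|A^\ell\|^2_{3,\delta/2}+\|A^\ell\|_{3,0}\big)\le C\ell^{\delta-2}=C\ell^{-1/4}.
\]
Also $\|A^\ell\|_{3,0}\to0$, and $F^\ell=O(\nu^{-2})$ with derivatives for each fixed $\ell$. Proposition~\ref{P1} now gives the solutions. Their slices are spacelike because $h\to h_*$ uniformly.

The contraction depends continuously on $c$, hence so does its fixed point. The integrals~\eqref{charges} are then continuous in $c$ by dominated convergence.

As $\ell\to\infty$, we have $h\to h_*$ in $C^3_\delta$. Since $2\delta>3$, the $Q$ terms in~\eqref{charges} converge to those of $U_*$. For the same reason,
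\[
F=F_*+F^\ell+o(1)\quad\text{in }L^2(d\mu).
\]
The field $F^\ell$ is bounded in $L^2$, because its energy is $|c|^2$. We may thus replace $(g,F)$ by $(g_*,F_*+F^\ell)$ in the $T$ terms.

By~\eqref{weak}, $F^\ell\to0$ uniformly, and hence weakly in $L^2$. The cross terms between $F_*$ and $F^\ell$ therefore disappear. Also $\int|h_*||F^\ell|^2d\mu\to0$, because $h_*$ vanishes at infinity. What remains is the sum of the charges of $U_*$ and those of the test field. The latter converge by~\eqref{rule} and~\eqref{limit}, and all estimates are uniform for bounded $c$.
\end{proof}

Since $\delta>1$, the correction in Lemma~\ref{add} does not change the boundary values of $A_t$ and $A_\varphi$.

Now fix $n\ge2$ and put $\gamma_n=\cos\frac\pi{n+1}$. Let $v_\pm$ be orthonormal eigenvectors of $\mathcal J$ with eigenvalues $\pm\gamma_n$. For $p=(p_1,p_2)$ in the wedge $W_n=\{|p_2|<\gamma_np_1\}$, set
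\[
c(p)=\sqrt{\frac{p_1+p_2/\gamma_n}2}\;v_++\sqrt{\frac{p_1-p_2/\gamma_n}2}\;v_- ,
\]
so that $(|c|^2,\mathcal J(c))=p$. Let $K_\ell(p)$ be the charges of $U^{\ell,c(p)}$ minus $(M_*,J_*)$.

Take $p_0\in W_n$ and a closed disc in $W_n$ centred at $p_0$. By Lemma~\ref{add}, $K_\ell$ is continuous and tends to the identity uniformly on this disc. For large $\ell$, the map $p\mapsto p+p_0-K_\ell(p)$ sends the disc to itself. Brouwer's theorem gives a point with $K_\ell(p)=p_0$. We conclude:
\begin{equation}\label{hit}
\text{each pair in }(M_*,J_*)+W_n\text{ is attained exactly, for all large }\ell .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $U_*=0$. Then~\eqref{hit} is part~(a); the vector $\partial_t$ is timelike because $h\to0$ uniformly. Since $\gamma_n\to1$, the wedges $W_n$ exhaust the cone $|J|<M$. Together with~\eqref{BPS}, this gives~(b).

For~(c), apply Lemma~\ref{add} to $\tilde A^{\ell,c}$. By the intermediate value theorem, for large $\ell$ some $c$ near $\sqrt M$ gives mass exactly $M$. The rotation $(\theta,\varphi)\to(\pi-\theta,-\varphi)$ multiplies $\tilde A^{\ell,c}$ by $(-1)^\ell$, and the equations are invariant under $A\to-A$. By the uniqueness in Proposition~\ref{P1}, this rotation is an isometry of $g$. It reverses $\partial_\varphi$, so $J=0$ exactly. The $L^2$ argument of Lemma~\ref{add} shows that~\eqref{local} also holds for the backreacted solutions. Hence $T^t{}_\varphi\not\equiv0$.
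\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $U_*$ from Proposition~\ref{P2} with $a=4$, and set $M_0=M_*+|J_*|$. If $M>|J|+M_0$, then $M-M_*>|J-J_*|$. So $(M,J)\in(M_*,J_*)+W_n$ for some $n$, and~\eqref{hit} gives solitons with these charges for all large $\ell$.

Their metrics converge to $g_*$ in $C^3_\delta$. Zero is a regular value of $\nu^{-2}(g_*)_{tt}$, and this function tends to $-1$ at infinity. For large $\ell$ the ergoregion is therefore still a solid torus.
\end{proof}

\section{Remarks}

The charges are far from determining a soliton. Each pair with $|J|<ML$ is carried by infinitely many, with different boundary data. One electric and one magnetic multipole, the setting of~\cite{HR2}, already reach every pair with $|J|<ML/2$ when their degree is high.

The solitons of Proposition~\ref{P2} are not small deformations of $AdS$. On the circle $z=3\lambda$, $x=0$, put $H_{\max}=27a^2/256$. As $\lambda\to0$, the ratio of the lapse to its $AdS$ value tends there to $(1+H_{\max})^{-1/2}$. The angular velocity of frame dragging tends to $H_{\max}/(1+H_{\max})$. For large $a$, the first is arbitrarily small and the second is arbitrarily close to the limiting value $1/L$. Theorem~\ref{T2} also shows that an ergoregion is compatible with $J=0$.

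The decay rate $7/4$ was chosen to keep the linear theory elementary, and it improves afterwards. The metric perturbation of each soliton constructed here satisfies $-\bar\Box h-2h+2\bar g\,{\rm tr}\,h\in C^1_{2\delta}$. This operator is an isomorphism $C^3_\gamma\to C^1_\gamma$ for $0<\gamma<3$, by Lee's theorem~\cite{Lee} and the non-degeneracy of $AdS$~\cite{CDK}. Hence $h=O(r^{-\gamma})$ for every $\gamma<3$.

We have not determined the smallest possible $M_0$, nor the largest amplitude allowed for a fixed low multipole. Stability is also left open.

\begin{thebibliography}{99}
\small
\bibitem{HR1} C.~Herdeiro and E.~Radu, \emph{Anti-de-Sitter regular electric multipoles: towards Einstein--Maxwell--AdS solitons}, arXiv:1507.04370.
\bibitem{Costa} M.~S.~Costa, L.~Greenspan, M.~Oliveira, J.~Penedones and J.~E.~Santos, \emph{Polarised black holes in AdS}, Class.\ Quant.\ Grav.\ 33 (2016) 115011.
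\bibitem{HR2} C.~Herdeiro and E.~Radu, \emph{Einstein--Maxwell--Anti-de-Sitter spinning solitons}, arXiv:1602.06990.
\bibitem{CD} P.~T.~Chru\'sciel and E.~Delay, \emph{Non-singular spacetimes with a negative cosmological constant: II. Static solutions of the Einstein--Maxwell equations}, arXiv:1612.00281.
\bibitem{CDK} P.~T.~Chru\'sciel, E.~Delay and P.~Klinger, \emph{Non-singular spacetimes with a negative cosmological constant: III. Stationary solutions with matter fields}, Phys.\ Rev.\ D 95 (2017) 104039, arXiv:1701.03718.
\bibitem{AN} A.~Anabal\'on and H.~Nastase, \emph{Boundary-boundary duality on regular black holes, supersymmetric solitons and holographic spinning plasma disks}, arXiv:2609.04331.
\bibitem{MS} J.~Markevi\v{c}i\={u}t\.{e} and J.~E.~Santos, \emph{Stirring a black hole}, arXiv:1712.07648.
\bibitem{Mae} D.~Maerten, Ann.\ Henri Poincar\'e 7 (2006) 975, arXiv:math/0506061.
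\bibitem{CMT} P.~T.~Chru\'sciel, D.~Maerten and P.~Tod, \emph{Rigid upper bounds for the angular momentum and centre of mass of non-singular asymptotically anti-de Sitter space-times}, JHEP 11 (2006) 084, arXiv:gr-qc/0606064.
\bibitem{HZ} S.~Hirsch and Y.~Zhang, \emph{Causal character of imaginary Killing spinors and spinorial slicings}, arXiv:2512.14569.
\bibitem{HKW} M.~Headrick, S.~Kitchen and T.~Wiseman, Class.\ Quant.\ Grav.\ 27 (2010) 035002.
\bibitem{GL} C.~R.~Graham and J.~M.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv.\ Math.\ 87 (1991) 186.
\bibitem{Sik} S.~T.~C.~Siklos, \emph{Lobatchevski plane gravitational waves}, in \emph{Galaxies, Axisymmetric Systems and Relativity}, ed.\ M.~A.~H.~MacCallum, Cambridge University Press (1985), p.~247.
\bibitem{Pod} J.~Podolsk\'y, \emph{Interpretation of the Siklos solutions as exact gravitational waves in the anti-de Sitter universe}, arXiv:gr-qc/9801052.
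\bibitem{AD} L.~F.~Abbott and S.~Deser, Nucl.\ Phys.\ B 195 (1982) 76.
\bibitem{CN} P.~T.~Chru\'sciel and G.~Nagy, \emph{The mass of spacelike hypersurfaces in asymptotically anti-de Sitter space-times}, Adv.\ Theor.\ Math.\ Phys.\ 5 (2001) 697.
\bibitem{Lee} J.~M.~Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem.\ Amer.\ Math.\ Soc.\ 183 (2006), arXiv:math/0105046.
\end{thebibliography}

\end{document}
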